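\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{oldthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\fR{\mathbb{R}}\def\fC{\mathbb{C}}\def\fZ{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}
\def\bW{{\bf W}}\def\id{{\rm id}}

\begin{document}
\title[The Universal Area-Preserving Map: Optimal Rigidity]{Optimal Rigidity of the Stable Sets of Area-Preserving Maps Associated with Period Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinitely renormalizable area-preserving maps near the Eckmann--Koch--Wittwer fixed point have invariant ``stable'' Cantor sets. Gaidashev, Johnson and Martens have shown that the conjugacy between two such sets is $C^{1.237}$. We find its exact order of smoothness for every pair of maps. This order is
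$$\frac{\log(|\lambda|\sigma)}{\log\mu},$$
where $\lambda,\mu$ are the universal scalings and $\sigma$ is the rate at which the renormalizations of the two maps approach each other modulo changes of coordinates. In particular, there is a finite universal exponent $r_*$ such that all pairs are $C^r$ conjugate for $r<r_*$, while a generic pair is not $C^r$ conjugate for any $r>r_*$.

We also prove that the Hausdorff dimension of the stable set lies between $0.325$ and $0.395$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Universality in dynamics is often accompanied by rigidity: a conjugacy which a priori is only continuous turns out to be smooth. For unimodal maps both phenomena are explained by exponential convergence of renormalization \cite{Lyu,dMP}. In dimension two they can be separated. Strongly dissipative H\'enon-like maps are universal, but their period doubling Cantor sets are not smoothly conjugate when the average Jacobians differ \cite{dCLM}.

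For area-preserving maps, period doubling is governed by a hyperbolic renormalization fixed point $F_*$, with scalings $\lambda\approx-0.249$ and $\mu\approx0.061$ \cite{CEK,EKW}. Gaidashev and Johnson \cite{GJ1} constructed a ``stable'' Cantor set for each infinitely renormalizable map near $F_*$. They bounded its dimension by $0.5324$, and obtained bi-Lipschitz conjugacies within a submanifold of finite codimension. Using the spectral estimate of \cite{GJ2}, Gaidashev, Johnson and Martens \cite{GJM} then proved $C^{1.237}$ rigidity on the whole local stable manifold. Their contraction estimate also lowers the bound on the dimension to $0.499$. The H\"older exponent of the derivative was explored numerically in \cite{GJ3}, and the geometry of the stable set was studied in \cite{Li,GL}. To our knowledge, no upper bound on the smoothness of the conjugacy has been proved.

In this paper we determine the order of smoothness exactly, for each pair of infinitely renormalizable maps. The main point is that {\it every} stable eigenvector of renormalization which is not produced by a change of coordinates is an obstruction to smoothness, at an order prescribed by its eigenvalue. We prove, by a trace formula, that such eigenvectors exist. Thus rigidity for area-preserving maps has a finite optimal order.

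The smooth extension is built from the approximate conjugacies of \cite{GJM}. As in \cite{dCLM}, the obstruction is found at the point where renormalization is centered, and comes from the mismatch of the two scalings. Here we use reversibility to turn excess smoothness into a differential equation along the Cantor set, and then show that only changes of coordinates can satisfy such an equation.

Finally, we give bounds from both sides on the Hausdorff dimension. We rely on the published computer-assisted results quoted in Section \ref{sRen}. The remaining numerical work can be checked on a pocket calculator.

\section{Renormalization for area-preserving reversible maps}\label{sRen}

Let $T(x,u)=(x,-u)$. We consider exact symplectic twist maps with $T\circ F\circ T=F^{-1}$. Such a map is described by an {\it action} $S(x,y)=S(y,x)$, defined up to a constant, or by its generating function $s=\partial_yS$:
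$$F(x,-s(y,x))=(y,s(x,y)).$$
Subscripts on $s$, and on the functions $z$ and $P$ below, denote partial derivatives. Note that $s_1$ is symmetric. We call $\pi_S(x,y)=(x,-s(y,x))$ the {\it Lagrangian chart}.

For $\Lambda(x,u)=(\lambda x,\mu u)$, the map $\Lambda^{-1}\circ F\circ F\circ\Lambda$ has generating function $\mu^{-1}s(z,\lambda y)$, where the midpoint function $z=z(x,y)$ solves
\begin{equation}\label{mid}
s(\lambda x,z)+s(\lambda y,z)=0.
\end{equation}
The operator $\cR_{EKW}$ is obtained by choosing $\lambda,\mu$, depending on $s$, so as to preserve the normalization $s(1,0)=0$, $s(0,0)=-1$. In particular $z(1,0)=1$. The other normalizations of $s$ in the papers quoted below differ from this one by a rescaling of $u$. The operator acts on normalized elements of the space $\cA_s(\rho)$, $\rho=1.75$, of series $s=\sum c_{ij}x^iy^j$ with $s_1$ symmetric and $\|s\|_\rho=\sum|c_{ij}|\rho^{i+j}<\infty$.

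\begin{oldthm}[\cite{EKW,GJ2}]\label{thEKW}
The operator $\cR_{EKW}$ has a real fixed point $s^*$, near which it is analytic and compact. The scalings of $s^*$ satisfy
$$\lambda\in[-0.24887681,-0.24887376],\qquad \mu\in[0.061107811,0.061112465].$$
The spectrum of $D\cR_{EKW}[s^*]$ consists of three simple eigenvalues $\delta>8.72$, $1/\lambda$, $\lambda$, and a subset of the disk of radius $\nu=0.12586$.
\end{oldthm}

See also \cite[Theorem 1]{Ga} for the spectrum. The enclosures of the scalings are those of \cite[Theorem 1]{GJ1}, computed on another bi-disk. Like \cite{Ga} and \cite[\S2]{GJM}, we treat all these bounds as statements about one fixed point. From now on $\lambda,\mu,\Lambda$ are its scalings, $S_*$ is its action, and $F_*$ is its map.

\begin{oldthm}[\cite{Ga}]\label{thP}
One has $\|s^*-P\|_\rho<0.0114$, where
\begin{align*}
P={}&-1+1.02762x-0.02937x^2+0.00188x^3-0.00014x^4\\
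&+y\,(0.24296-0.05873x+0.00594x^2-0.00061x^3)\\
&+y^2(0.87765+0.00563x-0.00091x^2)+y^3(0.00147-0.00056x).
\end{align*}
\end{oldthm}

More precisely, \cite[\S5]{Ga} tabulates a polynomial which, by the remark following the Main Theorem there, is within $0.00369$ of $-s^*$. Discarding its terms of degree at least $5$ costs less than $0.00752$, and rounding the others costs less than $0.00017$.

We will mostly use the operator with {\it frozen} scalings,
$$\cR S(x,y)=(\lambda\mu)^{-1}\left[S(\lambda x,z)+S(z,\lambda y)\right].$$
By (\ref{mid}) the bracket is stationary in $z$. Hence $L=D\cR[S_*]$ is given, on symmetric functions modulo constants, by
\begin{equation}\label{L}
LH=\frac{H\circ\phi_0+H\circ\phi_1}{\lambda\mu},\qquad \phi_0=(\lambda x,z),\quad \phi_1=(z,\lambda y).
\end{equation}
The operator $\cR$ commutes with rescalings of $x$ and $u$. So $L$ is the identity on the plane $\cN$ tangent to the rescalings of $S_*$, and $D\cR_{EKW}[s^*]$ is conjugate to the action of $L$ modulo $\cN$.

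We identify functions of $(x,y)$ and of $(x,u)$ by means of $\pi=\pi_{S_*}$. Then $\phi_0,\phi_1$ become the presentation functions $\psi_0=\Lambda$, $\psi_1=F_*\circ\Lambda$. Put $X_H=(-\partial_uH,\partial_xH)$. Differentiating the definition of $F$ gives
\begin{equation}\label{var}
S=S_*+H\quad\Longrightarrow\quad F=F_*+DF_*\cdot X_H+O(\|H\|^2).
\end{equation}
In particular, if $\Phi$ is the time-one map of a small field $X_G$, then $\Phi\circ F_*\circ\Phi^{-1}$ corresponds to first order to
\begin{equation}\label{cob}
H=G\circ F_*-G=G(y,s^*(x,y))-G(x,-s^*(y,x)).
\end{equation}
This function is symmetric if $G$ is odd in $u$, and antisymmetric if $G$ is even in $u$. For $G=x^au^b$ with $b$ odd, it is an eigenvector of $L$ with eigenvalue $\lambda^{a-1}\mu^{b-1}$ (cf. \cite{CEK,GJ2}). We call these eigenvectors {\it trivial}.

\begin{definition}
For $0<\sigma<1$, let $V_\sigma$ be the real spectral subspace of $L$ for the eigenvalues of modulus $\sigma$, and let $\cT_\sigma$ be the span of the trivial eigenvectors in $V_\sigma$. Set
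$$\Sigma=\{\sigma\in(0,1):V_\sigma\ne\cT_\sigma\}.$$
\end{definition}

The eigenvalue $\lambda$ comes from $G=x^2u$, so $\Sigma\subset(0,\nu]$.

Consider the convex hexagon
$$Q=\{(x,y)\in[-0.26,1.02]^2:\ 0.7\le x+y\le1.09\},$$
and put $B=\pi(Q)$. For a small fixed $\epsilon$, let $U$ and $U'$ be the $\epsilon$- and $\epsilon/2$-neighborhoods of $Q$ in the maximum norm of $\fC^2$. Let $\cB$ be the space of bounded holomorphic symmetric functions on $U$, modulo constants. We check in Section \ref{sPres} that $\cR$ acts near $S_*$ in $\cB$.

\begin{definition}
A \underline{tower} is a sequence of real actions $S_n\in\cB$, $n\ge n_0$, such that $S_{n+1}=\cR S_n$ and $S_n\to S_*$ exponentially. Two towers, with maps $F_n$ and $F_n'$, are \underline{equivalent} if $F'_n=\Phi_n^{-1}\circ F_n\circ\Phi_n$ for large $n$. Here $\Phi_n=\Lambda^{-n}\circ\Phi\circ\Lambda^n$ for a real-analytic germ $\Phi$ fixing the origin, and $\Phi_n\to\id$ on compact subsets of $\fC^2$.
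\end{definition}

Let $\bW(\varrho)$ be the set of maps in the local stable manifold of $\cR_{EKW}$ of size $\varrho$. These are the {\it infinitely renormalizable} maps. Each $F\in\bW(\varrho)$ gives a tower. Indeed, if $\Lambda_j$ is the scaling used to renormalize its $j$-th renormalization, conjugate the $n$-th renormalization by the convergent product $\prod_{j\ge n}\Lambda_j\Lambda^{-1}$.

\begin{definition}
For $F,\tilde F\in\bW(\varrho)$, set
$$\sigma(F,\tilde F)=\inf\ \limsup_{n\to\infty}\|\tilde S_n-S_n\|^{1/n},$$
where $(S_n)$ is the tower of $F$, and the infimum is over the towers $(\tilde S_n)$ equivalent to that of $\tilde F$.
\end{definition}

\section{Stable sets for maps in $\bW(\varrho)$}

We recall the results that we are going to sharpen. Let $\fZ_2=\{0,1\}^\infty$ be the dyadic group.

\begin{oldthm}[\cite{GJ1,GJM}]
For small $\varrho$ and $F\in\bW(\varrho)$, the closure $\cC_F$ of the orbit of the origin is a Cantor set with zero Lyapunov exponents. On it, $F$ is conjugate to the map $\omega\mapsto\omega+1$ of $\fZ_2$. For $F,\tilde F\in\bW(\varrho)$, the conjugacy $h:\cC_F\to\cC_{\tilde F}$ fixing the origin is $C^{1.237}$.
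\end{oldthm}

We write $\cC=\cC_{F_*}$.

\section{Statement of results}

For non-integer $r$, the symbol $C^r$ stands for the usual H\"older class. Define
$$r(\sigma)=\frac{\log(|\lambda|\sigma)}{\log\mu},\qquad r(0)=\infty .$$

\begin{mainthm}
There is $\varrho>0$ such that the following holds for all $F,\tilde F\in\bW(\varrho)$.
\begin{itemize}
\item[1)] The number $\sigma=\sigma(F,\tilde F)$ belongs to $\Sigma\cup\{0\}$. If $1\le r<r(\sigma)$, then $h$ extends to a $C^r$ diffeomorphism between neighborhoods of $\cC_F$ and $\cC_{\tilde F}$. If $r>r(\sigma)$, then $h$ has no $C^r$ extension near any point of $\cC_F$.
\item[2)] The only Lipschitz conjugacies from $F|_{\cC_F}$ to $\tilde F|_{\cC_{\tilde F}}$ are $h\circ F^j$, $j\in\fZ$. Thus no other conjugacy is smoother than $h$.
\item[3)] The set $\Sigma$ is not empty, and each of its elements occurs for some pair of maps. Outside a proper analytic subset of $\bW(\varrho)\times\bW(\varrho)$ one has $\sigma(F,\tilde F)=\sigma_*\equiv\max\Sigma$. The optimal order of rigidity $r_*=r(\sigma_*)$ satisfies
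$$1.239<r_*<4.$$
\item[4)] The Hausdorff dimension of $\cC_F$, which is independent of $F$, satisfies
$$0.325\le\dim_H(\cC_F)\le0.395.$$
\end{itemize}
\end{mainthm}

\begin{remark}
Non-rigorous computations put the leading non-trivial stable eigenvalue near $-0.1166$ (see \cite{Mac}). This corresponds to $r_*\approx1.266$. We do not use this value.
\end{remark}

\begin{remark}
On a strong stable manifold with convergence rate $\tau$ one has $\sigma(F,\tilde F)\le\tau$. So for every finite $r$ there is a submanifold of finite codimension on which $C^r$ rigidity holds.
\end{remark}

\section{Presentation functions in the Lagrangian chart}\label{sPres}

In this section $s=s^*$. Put $J(x,y)=(y,x)$ and
$$K=[-0.254,0.065]\times[0.975,1.015].$$
The rectangles $K$ and $JK$ are disjoint and lie in the interior of $Q$.

\begin{lemma}\label{lZ}
The midpoint function $z$ is symmetric and holomorphic near the bi-disk $|x|,|y|\le\rho$, and $|z-0.938|<0.29$ there. Moreover, $\phi_0(Q)\subset K$, $\phi_1(Q)\subset JK$, and
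\begin{gather}
0.96<s_1<1,\quad 1.945<s_2<2.05,\quad s_{11}<-0.04\quad\text{on }K,\label{sK}\\
s_1>0.9,\qquad 0.058<z_1,z_2<0.064\quad\text{on }Q.\label{zQ}
\end{gather}
\end{lemma}

\begin{proof}
Let $g(z)=0.87765z^2+0.24296z-1$, with roots $0.9379\ldots$ and $-1.2147\ldots$. On the circle $|z-0.938|=0.29$ we have $|g|>0.47$. Theorem \ref{thP} gives $|s(\xi,z)-g(z)|<0.46$ there for $|\xi|\le0.4356$. By Rouch\'e's theorem, (\ref{mid}) has exactly one root inside the circle. It is holomorphic and symmetric, and equals $1$ at $(1,0)$, so it is the midpoint function.

For $(x,y)\in Q$, the numbers $\xi=\lambda x$ and $\eta=\lambda y$ lie in $[-0.254,0.065]$, and $-0.272<\xi+\eta<-0.1742$. In this range
$$P(\xi,0.975)\le0.0726+0.9752\,\xi,\qquad P(\xi,1.015)\ge0.1505+0.9732\,\xi.$$
So $P(\xi,z)+P(\eta,z)$ is less than $-0.024$ at $z=0.975$ and greater than $0.03$ at $z=1.015$. Since $|s-P|<0.0114$, the root lies between these values. This gives the inclusions.

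On $K$ we have $0.969<P_1<0.989$, $1.954<P_2<2.042$ and $P_{11}<-0.048$. On $Q$ we have $P_1>0.95$. Differentiating the monomials $x^iy^j/\rho^{i+j}$ shows that the corresponding derivatives of $s-P$ are smaller than $0.0077$. This proves the bounds on $s$. Those on $z$ follow from symmetry and the identity
$$z_1=\frac{-\lambda\, s_1(\lambda x,z)}{s_2(\lambda x,z)+s_2(\lambda y,z)}.\qedhere$$
\end{proof}

Choose $\epsilon$ so small that $\pi$ is a biholomorphism on $U$ and $|z_1|+|z_2|<0.13$ there. Then the $\phi_i$ are $|\lambda|$-Lipschitz on $U$ in the maximum norm, and $\phi_i(U)\Subset U'$. Hence $\cR$ is analytic near $S_*$ in $\cB$, and $\cR S$ depends only on $S|_{U'}$. In particular $L$ is compact on $\cB$.

Given a tower, put $\psi_{0,n}=\Lambda$, $\psi_{1,n}=F_n\circ\Lambda$, and
$$\Psi^n_w=\psi_{w_1,n}\circ\dots\circ\psi_{w_m,n+m-1},\qquad w\in\{0,1\}^m.$$
For large $n$, the two maps $\psi_{i,n}$ send $B$ onto disjoint subsets of its interior. The next lemma has the exact rates $|\lambda|$ and $\mu$, which is essential for a sharp result.

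\begin{lemma}\label{lPsi}
For large $n$, all $w\in\{0,1\}^m$ and all $j\ge1$,
$$\|D^j\Psi^n_w\|\le C_j|\lambda|^m\ \text{ near }B,\qquad \|D^j(\Psi^n_w)^{-1}\|\le C_j\mu^{-jm}\ \text{ on }\Psi^n_w(B).$$
The neighborhood of $B$ and the constants do not depend on $n,m,w$.
\end{lemma}

\begin{proof}
The maps $\pi_{S_n}^{-1}\circ\psi_{i,n}\circ\pi_{S_{n+1}}$ have the form (\ref{L}), with the midpoint function of $S_n$. For large $n$ they preserve $U'$ and are $|\lambda|$-Lipschitz. So $\Psi^n_w$ is injective, with $\|D\Psi_w^n\|\le C|\lambda|^m$, on a fixed complex neighborhood of $B$. Its Jacobian is $(\lambda\mu)^m$, whence $\|(D\Psi_w^n)^{-1}\|\le C\mu^{-m}$. Lifting segments, we see that $(\Psi^n_w)^{-1}$ is defined and bounded on complex balls of radius $c\mu^m$ centered in $\Psi_w^n(B)$. Both claims follow from Cauchy estimates.
\end{proof}

Define $p_n(\omega)=\bigcap_m\Psi^n_{\omega_1\dots\omega_m}(B)$ and $\cC_n=p_n(\fZ_2)$. The identities $F_n\circ\psi_{0,n}=\psi_{1,n}$ and $F_n\circ\psi_{1,n}=\psi_{0,n}\circ F_{n+1}$ give $F_n(p_n(\omega))=p_n(\omega+1)$. Also $p_n(0)=0$, so $\cC_n$ is the stable set of $F_n$. In the Lagrangian chart $T\circ F_n$ is $J$, and conjugation by $J$ exchanges the two presentation functions. Therefore $T F_n(p_n(\omega))=p_n(-1-\omega)$, that is,
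\begin{equation}\label{sym}
T(p_n(\omega))=p_n(-\omega).
\end{equation}

\begin{lemma}\label{lEll}
At the fixed point $q\in Q$ of $\phi_0\circ J$, the derivative has determinant $|\lambda|\mu$ and trace $t\in(0.06184,0.064)$. The point $\hat q=\pi(q)\in\cC$ is fixed by $\psi_0\circ\psi_1$, and the square of $D(\psi_0\circ\psi_1)(\hat q)$ has no real eigenvector.
\end{lemma}

\begin{proof}
We have $q=(\lambda y,y)\in K$, and the derivative is $\left(\begin{smallmatrix}0&\lambda\\ z_1&z_2\end{smallmatrix}\right)$. Differentiating the fixed point equation $\mu s(x,y)=s(z,\lambda y)$ in $x$ gives $\mu s_1(x,y)=s_1(\lambda y,z)z_1(x,y)$. Evaluating at $q$ and $Jq$, and using (\ref{sK}), we get $z_1(q)=\mu$ and
$$t=z_2(q)=\mu\,\frac{s_1(\lambda y,y)}{s_1(\lambda^2y,y)}>\mu\left(1+0.04(\lambda^2-\lambda)\,0.975\right)>0.06184.$$
An eigenvalue $\beta$ satisfies $0<\cos\arg\beta=t/(2\sqrt{|\lambda|\mu})<0.26$, so $\beta^4\notin\fR$. Finally, $(\phi_0\circ J)^2=\phi_0\circ\phi_1$.
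\end{proof}

An object defined along $\cC$ will be called {\it invariant} if it is preserved by $F_*$ and $\Lambda$. Since $F_*|_\cC$ is minimal, a bounded, semicontinuous, integer-valued invariant function on $\cC$ is constant. Part 1) of the next lemma is a local form of Lilja's theorem \cite{Li} that $\cC$ lies on no smooth curve.

\begin{lemma}\label{lJets}
1) If a $C^k$ function vanishes on a relatively open subset of $\cC$, then so do its derivatives of order at most $k$. In particular, an analytic germ at a point of $\cC$ is determined by its values on $\cC$.

2) For $m\ge1$, the bundle $\cC\times{\rm Sym}^m\fR^2$ has no continuous invariant subbundle other than zero and itself.
\end{lemma}

\begin{proof}
1) By induction it suffices to treat $k=1$. Suppose that $f$ vanishes on $\cC$ near $p$ and $df(p)\ne0$. The orbit of $\hat q$ is dense, so after composing with an iterate of $F_*$ we may take $p=\hat q$. Then the secants from $\hat q$ to nearby points of $\cC$ have exactly one limit direction. It is preserved by $D(\psi_0\circ\psi_1)(\hat q)$, contrary to Lemma \ref{lEll}.

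2) Let $E$ be a proper non-zero subbundle of this kind, and let $\mathfrak g_p\subset\mathfrak{sl}_2(\fR)$ be the stabilizer of $E_p$. Its dimension is semicontinuous and invariant, hence constant. So $\mathfrak g$ is a continuous invariant bundle. The eigenvalues of $\Lambda$ on ${\rm Sym}^m\fR^2$ are distinct, so $E_0$ is spanned by monomials and $\mathfrak g_0$ contains the diagonal subalgebra. As ${\rm Sym}^m\fR^2$ is irreducible, $\mathfrak g_0$ is the diagonal subalgebra or one of the two triangular ones.

In the first case put $\ell_p=\mathfrak g_p$. In the second, let $\ell_p$ be the orthogonal complement of $\mathfrak g_p$ for the trace form. Then $\ell$ is a continuous invariant line bundle. Its elements have non-positive determinant at the origin, and hence everywhere by density of the orbit. A generator of $\ell_{\hat q}$ therefore has one or two real eigenlines. These are permuted by $D(\psi_0\circ\psi_1)(\hat q)$, again contrary to Lemma \ref{lEll}.
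\end{proof}

\section{The non-trivial spectrum}\label{sSpec}

By Lemma \ref{lZ}, the $\phi_i$ send a neighborhood of the closed bi-disk into a compact subset of the open one. They contract the Kobayashi metric uniformly, so long compositions send this neighborhood into $U$. It follows that generalized eigenvectors of $L$ in $\cB$ with non-zero eigenvalue extend past the closed bi-disk. Thus the spaces $V_\sigma$ are the same whether we work in $\cB$ or in $\cA_s(\rho)$.

The trivial eigenvectors are linearly independent. Indeed, if $G$ is a polynomial and $G\circ F_*-G$ is constant, then the constant is zero because $G$ is bounded on $\cC$. So $G$ is constant on $\cC$, and hence constant by Lemma \ref{lJets}.

\begin{prop}\label{pTrace}
The set $\Sigma$ is not empty, and $1.239<r_*<4$.
\end{prop}

\begin{proof}
Consider $MH=H\circ\phi_0+H\circ\phi_0\circ J$ on the Hardy space of the bi-disk $\Omega=\{|x|<1.75,\ |y-0.938|<0.8\}$. By Lemma \ref{lZ}, its orthonormal basis $f_{ab}=(x/1.75)^a((y-0.938)/0.8)^b$ satisfies
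\begin{equation}\label{nuc}
\|Mf_{ab}\|\le2e^{-a-b}.
\end{equation}
The range of $M$ consists of symmetric functions holomorphic near $\{|x|,|y|\le\rho\}$. On these, $M$ induces $\lambda\mu L$ modulo constants. So the non-zero eigenvalues of $M$, with multiplicity, are:
\begin{itemize}
\item $2$, from the constants, and $\lambda\mu\delta$;
\item $\lambda^a\mu^b$ with $a\ge0$ and $b$ odd, from the trivial eigenvectors, one of which lies in $\cN$;
\item $\lambda\mu$, from the second direction in $\cN$;
\item the remaining eigenvalues $\zeta_j$, whose moduli form the set $|\lambda|\mu\,\Sigma$.
\end{itemize}
If $\phi$ is holomorphic and $\phi(\Omega)\Subset\Omega$, then composition with $\phi$ has trace $1/\det(I-D\phi)$, evaluated at the fixed point of $\phi$ \cite{Ru}. Hence
$${\rm tr}\,M=\frac1{(1-\lambda)(1-\mu)}+\frac1{1-t+|\lambda|\mu}.$$
Subtracting the known eigenvalues, we obtain from Lidskii's theorem
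\begin{align*}
\sum\zeta_j&=\frac1{(1-\lambda)(1-\mu^2)}+\frac1{1-t+|\lambda|\mu}+|\lambda|\mu(1+\delta)-2\\
&>0.80372+1.04891+0.14782-2>4\cdot10^{-4}.
\end{align*}
In particular $\Sigma\ne\emptyset$, and $r_*\ge r(\nu)>1.239$.

Put $R=e^{18}/2$. The inequalities of Weyl and Hadamard (see \cite{Si}), together with (\ref{nuc}), give
$$\sum\log(1+R|\zeta_j|)\le\log\det(I+R|M|)\le\sum_{n\ge0}(n+1)\log(1+e^{18-n})<1200.$$
If all $|\zeta_j|\le\mu^5$, concavity of the logarithm would give
$$\sum|\zeta_j|\le\frac{1200\,\mu^5}{\log(1+R\mu^5)}<3.2\cdot10^{-4},$$
a contradiction. Thus $|\lambda|\sigma_*>\mu^4$, that is, $r_*<4$.
\end{proof}

\begin{prop}\label{pAsym}
Let $(S_n)$ and $(\tilde S_n)$ be towers, and write $\Delta_n=\tilde S_n-S_n$. At least one of the following holds.
\begin{itemize}
\item[a)] For each $\tau>0$, one can replace $(\tilde S_n)$ by an equivalent tower so that $\Delta_n=O(\tau^n)$.
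\item[b)] One can replace $(\tilde S_n)$ by an equivalent tower so that
\begin{equation}\label{asym}
\Delta_n=L^nH+O(\sigma_1^n),\qquad \sigma_1<\sigma,
\end{equation}
for some $\sigma\in\Sigma$ and $H\in V_\sigma\setminus\cT_\sigma$.
\end{itemize}
\end{prop}

\begin{proof}
Let both towers be within $O(\vartheta^n)$ of $S_*$, where $\vartheta<1$. Then
$$\Delta_{n+1}=L\Delta_n+e_n,\qquad \|e_n\|\le C\vartheta^n\|\Delta_n\|.$$
Suppose that $\limsup\|\Delta_n\|^{1/n}\le\sigma$, with $0<\sigma\le\vartheta$. Choose $\sigma_1\in(\vartheta\sigma,\sigma)$ so that no eigenvalue has modulus in $[\sigma_1,\sigma)$. Let $\Pi$ be the spectral projection for the eigenvalues of modulus at least $\sigma$, and set
\begin{equation}\label{Hser}
H=L^{-n_0}\Pi\Delta_{n_0}+\sum_{j\ge n_0}L^{-j-1}\Pi e_j .
\end{equation}
Since $e_n=O(\sigma_1^n)$, variation of constants shows that $\Pi\Delta_n-L^nH$ and $(I-\Pi)\Delta_n$ are $O(\sigma_1^n)$. The bound on $\Delta_n$ forces $H\in V_\sigma$. In particular, the rate $\limsup\|\Delta_n\|^{1/n}$ is zero or the modulus of an eigenvalue.

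If $H\notin\cT_\sigma$, we have b). Otherwise $H=G\circ F_*-G$, where $G$ is a polynomial, odd in $u$, and $G_n=(\lambda\mu)^{-n}G\circ\Lambda^n=O(\sigma^n)$. Let $\Phi$ be the time-one map of $X_G$. Then $\Phi_n$ is the time-one map of $X_{G_n}$. It is symplectic, commutes with $T$, and fixes the origin. So for large $n$ the map $\Phi_n^{-1}\circ\tilde F_n\circ\Phi_n$ has a symmetric action $S'_n$ on $U'$. By (\ref{cob}),
$$S_n'=\tilde S_n-L^nH+O((\vartheta\sigma)^n).$$
The relation $S'_{n+1}=\cR S'_n$ extends these actions, and this estimate, to $U$. We have found an equivalent tower with $S_n'-S_n=O(\sigma_1^n)$.

Apply this step to the moduli of the eigenvalues in decreasing order. They accumulate only at zero, so either we arrive at b), or a) holds.
\end{proof}

\begin{lemma}\label{lGen}
Each $\sigma\in\Sigma$ occurs in case b) for the towers of some pair in $\bW(\varrho)$. Outside a proper analytic set of pairs, case b) holds with $\sigma=\sigma_*$.
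\end{lemma}

\begin{proof}
Take $F=F_*$ and $H_0\in V_\sigma\setminus\cT_\sigma$. In the strong stable manifold for the eigenvalues of modulus at most $\sigma$, choose a curve $\tilde F_\varepsilon$ through $F_*$ tangent to $H_0$ modulo $\cN$. For $\sigma<\tau<\sqrt\sigma$ we have $\Delta_n=O(\varepsilon\tau^n)$ and $e_n=O(\varepsilon^2\tau^{2n})$. No change of coordinates occurs before the modulus $\sigma$ is reached. Projecting (\ref{Hser}) to $V_\sigma$ gives $H=\varepsilon H_0+O(\varepsilon^2)$. This is not in $\cT_\sigma$ for small $\varepsilon\ne0$.

For an arbitrary pair, the procedure cannot stop before $\sigma_*$. It reaches $\sigma_*$ after a fixed finite number of steps, some possibly with $H=0$. Each step is given by the series (\ref{Hser}) and a flow. These make sense for complex actions, with estimates uniform for pairs near $(F_*,F_*)$. So the resulting class of $H$ in $V_{\sigma_*}/\cT_{\sigma_*}$ is analytic in $(F,\tilde F)$. We have just seen that it does not vanish identically.
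\end{proof}

\section{Smoothness of the conjugacy}

For two towers, let $h_n=\tilde p_n\circ p_n^{-1}:\cC_n\to\tilde\cC_n$. On $\cC_{n+1}$ we have
\begin{equation}\label{hrec}
h_n\circ\psi_{i,n}=\tilde\psi_{i,n}\circ h_{n+1}.
\end{equation}
Thus the smoothness of $h_n$ does not depend on $n$. It is also unchanged on passing to an equivalent tower, which composes $h_n$ with the analytic map $\Phi_n^{-1}$.

\begin{prop}\label{pSmooth}
Suppose that $\Delta_n=O(\tau^n)$ and $1\le r<r(\tau)$. For large $n$, the map $h_n$ extends to a diffeomorphism of the plane with $\|h_n-\id\|_{C^r}=O(\tau^n)$.
\end{prop}

\begin{proof}
Fix a smooth function $\chi$ equal to $1$ near $\psi_1(B)$, and supported in a small neighborhood of this set inside ${\rm int}\,B\setminus\psi_0(B)$. Put
$$k_n=\id+\chi\cdot(\tilde F_n\circ F_n^{-1}-\id).$$
For large $n$ we have $k_n\circ\psi_{i,n}=\tilde\psi_{i,n}$ on $B$, and $k_n-\id=O(\tau^n)$ in every $C^j$ norm. Define
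$$g_m=\left(\tilde\Psi^n_w\circ k_{n+m}-\tilde\Psi^n_w\right)\circ(\Psi^n_w)^{-1}\quad\text{on }\Psi^n_w(B),\quad w\in\{0,1\}^m,$$
and $g_m=0$ elsewhere. The pieces are disjoint and $g_m$ vanishes near their boundaries, so $g_m$ is smooth. By induction, $\id+g_0+\dots+g_{m-1}$ equals $\tilde\Psi^n_w\circ(\Psi^n_w)^{-1}$ on $\Psi^n_w(B)$. Hence $\id+\sum g_m$ extends $h_n$.

Lemma \ref{lPsi} and the chain rule give
$$\|g_m\|_{C^j}\le C_j\,\tau^{n}\left(\tau|\lambda|\mu^{-j}\right)^m$$
for all integers $j\ge0$. By interpolation this also holds for $j=r$. The series converges because $\tau|\lambda|\mu^{-r}<1$. For large $n$ its sum is $C^1$ small, so the extension is a diffeomorphism.
\end{proof}

\begin{corollary}\label{cC1}
For every tower, $\cC_n$ is the image of $\cC$ under a $C^1$ diffeomorphism of neighborhoods that respects the coding. Lemma \ref{lJets}, 1) holds for $\cC_n$.
\end{corollary}

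\begin{proof}
Compare the tower with the constant tower $S_*$, using Propositions \ref{pAsym} and \ref{pSmooth} and $r(\nu)>1$. The case $k=1$ of Lemma \ref{lJets}, 1) transfers by the diffeomorphism, and implies the other cases.
\end{proof}

\section{Optimality}

Until the end of the proof of Proposition \ref{pSharp}, fix $\sigma\in\Sigma$ and put $r=r(\sigma)>1$. Let $k$ be the integer with $k<r\le k+1$. Then
\begin{equation}\label{gap}
\sigma|\lambda|\mu^{-k}<1.
\end{equation}

A {\it field of $k$-jets} assigns continuously to each point of $\cC$ a list of partial derivatives of order at most $k$. No compatibility between different points is required. Differential operators of order at most $k$ act on such fields, and the chain rule defines composition with $F_*$ and $\psi_i$.

We first solve (\ref{cob}) along $\cC$.

\begin{lemma}\label{lG}
For $H\in V_\sigma$ there is a field $G_H$ of $(k+1)$-jets of functions, taken modulo terms of order zero and linear in $H$, such that
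\begin{gather}
G_H\circ\psi_0=\lambda\mu\,G_{LH},\qquad G_H\circ\psi_1=\lambda\mu\,G_{LH}+H\circ\psi_0,\label{Grec}\\
G_H\circ F_*-G_H=H.\label{Gcoh}
\end{gather}
\end{lemma}

\begin{proof}
Define an operator $\cP$ on such fields by $(\cP G)\circ\psi_i=G$, $i=0,1$. By Lemma \ref{lPsi}, $\|\cP^m\|\le C\mu^{-(k+1)m}$. Let $\eta_H$ be zero on $\psi_0(\cC)$ and the jet of $H\circ F_*^{-1}$ on $\psi_1(\cC)$. The series
$$G_H=\sum_{m\ge0}(\lambda\mu)^m\cP^m\eta_{L^mH}$$
converges by (\ref{gap}), and it satisfies (\ref{Grec}).

Let $Z_H=G_H\circ F_*-G_H-H$. Then $Z_H\circ\psi_0=0$. From $F_*\circ\psi_1=\psi_0\circ F_*$ and (\ref{L}) we get $Z_H\circ\psi_1=\lambda\mu Z_{LH}$. So $Z_H$ vanishes at each point whose code contains a zero, and by continuity everywhere.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{pPDE}
Let $V\subset V_\sigma$ be an $L$-invariant subspace. Let $\cD$ be a linear differential operator of order at most $k+1$, with analytic coefficients and no term of order zero, which is non-zero at some point of $\cC$. Suppose that for each $H\in V$ the function $\cD G_H$ agrees on $\cC$ with an analytic function. Then $V\subset\cT_\sigma$.
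\end{prop}

\begin{proof}
\noindent{\it\underline{Step (1)}}. For $p\in\cC$, consider germs at $p$ of analytic operators $\cD'$ of order at most $k+1$, with no term of order zero. Let $I_p$ consist of those for which every $\cD'G_H$, $H\in V$, agrees with an analytic function on $\cC$ near $p$. This is a module over the analytic germs. Since $LV=V$, equations (\ref{Grec}) and (\ref{Gcoh}) show that the family $I_p$ is invariant.

Let $E_p$ be the space of values at $p$ of the elements of $I_p$. Its dimension is lower semicontinuous and invariant, hence constant, and it is positive by hypothesis. So $E$ is a bundle over $\cC$, spanned near $p$ by elements of $I_p$.

Let $E^m\subset E$ consist of the operators of order at most $m$. In a local frame it is the kernel of an analytic matrix, whose rank along $\cC$ is again constant. By Lemma \ref{lJets}, 1), applied to the minors, the rank is constant near $\cC$ as well. Thus $E^m$ also has local frames in $I_p$. Take the least $m\ge1$ with $E^m\ne0$. The principal symbol embeds $E^m$ in $\cC\times{\rm Sym}^m\fR^2$. By Lemma \ref{lJets}, 2), this embedding is onto.

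\medskip
\noindent{\it\underline{Step (2)}}. We claim that $m=1$. Suppose that $m\ge2$. In any chart, the terms of order $m-1$ of an element of $E^m$ are a linear function of its principal symbol. This defines
$$A(p)\in{\rm Hom}({\rm Sym}^m\fR^2,{\rm Sym}^{m-1}\fR^2),$$
analytic in $p$. Under linear changes of the chart, $A(p)$ transforms as a tensor. A change $v\mapsto v+\frac12b(v,v)+\dots$, centered at $p$, adds to it the map
$$\iota(b):\ \xi^m\mapsto\binom m2\,b(\xi,\xi)\,\xi^{m-2}.$$
The linear map $\iota$ is injective and $GL_2$-equivariant. Tensor representations of $GL_2$ are completely reducible, so $\iota$ has an equivariant left inverse $\kappa$. Then $\Gamma=-\kappa(A)$ obeys the transformation law of Christoffel symbols. We have obtained an analytic affine connection near $\cC$. It is invariant along $\cC$, and therefore near $\cC$ by Lemma \ref{lJets}, 1).

By invariance under $\Lambda$, a non-zero Taylor coefficient of $\Gamma$ at the origin requires $\lambda^i\mu^j\in\{\lambda,\mu\}$ for some $i,j\ge0$ with $i+j\ge2$. This is impossible, since $|\lambda|^3<\mu<\lambda^2$. So $\Gamma=0$ near the origin in the coordinates $(x,u)$. Applying $\Lambda^{-n}$, we get $\Gamma=0$ near $\cC$. Then $F_*$ preserves the standard flat connection and is affine. This contradicts $s^*_{11}<0$ on $K$.

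\medskip
\noindent{\it\underline{Step (3)}}. Since $m=1$, both $\partial_x$ and $\partial_u$ belong to $I_0$. So for $H\in V$, the first order part $dG_H$ agrees near the origin with a unique analytic $1$-form $\theta_H$. By (\ref{Grec}), $\Lambda^*\theta_H=\lambda\mu\,\theta_{LH}$. Thus the $\theta_H$ form a finite-dimensional space on which all eigenvalues of $\Lambda^*$ have modulus $\sigma|\lambda|\mu$. Only monomial forms with eigenvalues of this modulus can occur in $\theta_H$, so $\theta_H$ is polynomial. Applying $\Lambda^{-n}$, we see that $dG_H=\theta_H$ on all of $\cC$.

By (\ref{Gcoh}) and Lemma \ref{lJets}, $F_*^*\theta_H-\theta_H=dH$ on $B$. Write $d\theta_H=c\,dx\wedge du$. Then $c\circ F_*=c$, so $c$ is constant on $\cC$, and hence constant. The eigenvalue of $dx\wedge du$ is $\lambda\mu$ and $\sigma\ne1$, so $c=0$.

Therefore $\theta_H=dG$ for a polynomial $G$ whose monomials $x^au^b$ satisfy $|\lambda|^{a-1}\mu^{b-1}=\sigma$, and $H=G\circ F_*-G$ modulo constants. As $H$ is symmetric, (\ref{cob}) allows us to discard the part of $G$ that is even in $u$. Thus $H\in\cT_\sigma$.
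\end{proof}

\begin{prop}\label{pSharp}
Suppose that two towers satisfy (\ref{asym}) with $H\in V_\sigma$. If some $h_n$ has a $C^{r'}$ extension near the origin with $r'>r(\sigma)$, then $H\in\cT_\sigma$.
\end{prop}

\begin{proof}
\noindent{\it\underline{Step (1)}}. We first linearize the conjugacy. Take $\tau>\sigma$ so close to $\sigma$ that $\tau|\lambda|\mu^{-k}<1$, $\tau^2<\sigma$ and $\vartheta\tau<\sigma$, with $\vartheta$ as in the proof of Proposition \ref{pAsym}. Extend $h_n$ by Proposition \ref{pSmooth}. Let $Y_n(\omega)$ be the $k$-jet of $h_n-\id$ at $p_n(\omega)$, regarded as a field on $\cC$ through the coding. Then $Y_n=O(\tau^n)$.

By Corollary \ref{cC1}, equation (\ref{hrec}) holds for $k$-jets. The points $p_n(\omega)$ and the maps $\psi_{i,n}$ are within $O(\vartheta^n)$ of those of $F_*$. Expanding (\ref{hrec}) with the help of (\ref{var}) and (\ref{asym}), we get, for some $\sigma_2<\sigma$,
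\begin{align*}
Y_n\circ\psi_0&=D\psi_0\cdot Y_{n+1},\\
Y_n\circ\psi_1&=D\psi_1\cdot Y_{n+1}+(DF_*\cdot X_{L^nH})\circ\Lambda+O(\sigma_2^n).
\end{align*}
A map $\psi$ with Jacobian $\lambda\mu$ satisfies $X_G\circ\psi=(\lambda\mu)^{-1}D\psi\cdot X_{G\circ\psi}$. So, by (\ref{Grec}), the fields $X_{G_{L^nH}}$ solve the same equations with no error term.

The differences $Z_n=Y_n-X_{G_{L^nH}}$ therefore satisfy $Z_n=O(\tau^n)$ and $Z_n=\cP'Z_{n+1}+O(\sigma_2^n)$, where $(\cP'Z)\circ\psi_i=D\psi_i\cdot Z$. Lemma \ref{lPsi} gives $\|\cP'^m\|\le C(|\lambda|\mu^{-k})^m$. Iterating, we obtain
\begin{equation}\label{lin}
Y_n=X_{G_{L^nH}}+O(\sigma_2^n).
\end{equation}

\medskip
\noindent{\it\underline{Step (2)}}. Next we use reversibility. Renumber the towers so that the given extension is that of $h_0$, and let $f$ be its $x$-component. By (\ref{sym}), $h_0$ commutes with $T$. We may therefore replace $f$ by $(f+f\circ T)/2$, and assume that it is even in $u$. Let $j$ be the odd one of the numbers $k$ and $k-1$, and put
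$$\cD_0=\partial_u^k\quad\text{if }j=k,\qquad \cD_0=u\,\partial_u^k-\partial_u^{k-1}\quad\text{if }j=k-1.$$
We claim that, as $(x,u)\to0$,
\begin{equation}\label{odd}
\cD_0f=cu+o(|u|^{r-j}),
\end{equation}
where the constant $c$ is zero unless $j=k$ and $r=k+1$.

The function $g=\partial_u^jf$ is odd in $u$ and of class $C^{r'-j}$. Suppose that $j=k$. If $r-j<1$, then $g=O(|u|^{\min(r'-j,1)})$. If $r-j=1$, then $g=u(\partial_ug(0)+o(1))$. Now suppose that $j=k-1$. Then $1<r-j\le2$ and
$$\cD_0f=\int_0^u\left(\partial_ug(x,u)-\partial_ug(x,v)\right)dv.$$
If $r-j<2$, this is $O(|u|^{\min(r'-j,2)})$. If $r-j=2$, it is $o(u^2)$, because $\partial_u^2g$ vanishes on the axis $u=0$. This proves (\ref{odd}).

\medskip
\noindent{\it\underline{Step (3)}}. For large $n$, the function $f_n=\lambda^{-n}f\circ\Lambda^n$ extends the $x$-component of $h_n$. By Corollary \ref{cC1}, it has the same $k$-jets on $\cC_n$ as the extension used in Step (1). Since $\mu^r=|\lambda|\sigma$, equation (\ref{odd}) gives
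$$\cD_0f_n=\lambda^{-n}\mu^{nj}(\cD_0f)\circ\Lambda^n=c_nu+o(\sigma^n)\quad\text{on }\cC_n,$$
with $c_n=O(\sigma^n)$. Compare this with (\ref{lin}), noting that $\cD_0x=0$. We find that
$$\sigma^{-n}\,\cD_0\partial_uG_{L^nH}\longrightarrow0\quad\text{in }C^0(\cC)/\fR u.$$
All eigenvalues of $\sigma^{-1}L$ on $V_\sigma$ have modulus one. So this sequence is a finite sum of terms $n^d\zeta^nv$ with $|\zeta|=1$. Such a sequence tends to zero only if it vanishes identically. Thus $\cD_0\partial_uG_{H'}\in\fR u$ for every $H'$ in the span $V$ of the vectors $L^nH$. Proposition \ref{pPDE}, with $\cD=\cD_0\partial_u$, gives $H\in\cT_\sigma$.
\end{proof}

\begin{proof}[Proof of parts 1)--3) of the Main Theorem]
By Proposition \ref{pSmooth} and (\ref{hrec}), $h$ extends to a $C^r$ diffeomorphism of neighborhoods whenever $1\le r<r(\sigma(F,\tilde F))$. In case a) of Proposition \ref{pAsym} we have $\sigma(F,\tilde F)=0$, and 1) follows.

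In case b) we have $\sigma(F,\tilde F)\le\sigma$. By Proposition \ref{pSharp}, $h$ has no $C^r$ extension near the origin for $r>r(\sigma)$. Hence $\sigma(F,\tilde F)=\sigma$. An extension near any other point could be carried to the origin by the dynamics, since the orbit of the origin is dense. This proves 1). Part 3) now follows from Proposition \ref{pTrace} and Lemma \ref{lGen}.

For 2), Corollary \ref{cC1} allows us to assume that $F=\tilde F=F_*$. In the coding, a conjugacy is a translation by some $\omega\in\fZ_2$. It maps the level $n$ piece of $\cC$ containing $-\omega$ onto $\Lambda^n(\cC)$, whose diameter is at least $c|\lambda|^n$. If the conjugacy is Lipschitz, the former piece has diameter at least $c'|\lambda|^n$. By (\ref{zQ}), the Lipschitz constant of $\phi_0\circ\phi_1$ on $Q$ in the maximum norm is at most $0.128|\lambda|<\lambda^2$. So the block $01$ occurs only finitely often in $-\omega$. Hence $-\omega$ is eventually constant, that is, $\omega\in\fZ$.
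\end{proof}

\section{Hausdorff dimension of the stable set}

\begin{proof}[Proof of part 4) of the Main Theorem]
By Corollary \ref{cC1} it suffices to consider $\cC$. We work in the Lagrangian chart, and write $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$. If two points of $Q$ differ by $v=(a,b)$, then by (\ref{zQ}) and convexity of $Q$ their images under $\phi_0$ and $\phi_1$ differ by
$$v_0=(\lambda a,c),\quad v_1=(c,\lambda b),\qquad c=m_1a+m_2b,\quad m_i\in[0.058,0.064].$$

\medskip
\noindent{\it\underline{Upper bound}}. Let $N(a,b)=|a|+|b|+|a+b|/3$. We claim that
$$N(v_0)+N(v_1)\le0.345\,N(v).$$
For fixed $m_1,m_2$ the left side is convex in $v$. So it is enough to check the vertex directions of the unit ball of $N$. At $(1,0)$ and $(0,1)$ the ratio is at most $|\lambda|+0.096$, and at $(1,-1)$ it is at most $4|\lambda|/3+0.006$. Both are less than $0.345$.

Fix $p\in\cC$ and put $d_w=\sum_iN(\phi_w(\phi_i(p))-\phi_w(p))$. Iterating the claim gives $\sum_{|w|=n}d_w\le C\,0.345^n$. The diameter of $\phi_w(\cC)$ is at most twice the sum of $d_{w'}$ over the words $w'$ that begin with $w$. Hence $\sum_{|w|=n}{\rm diam}\,\phi_w(\cC)\le C'0.345^n$. By H\"older's inequality,
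$$\sum_{|w|=n}\left({\rm diam}\,\phi_w(\cC)\right)^d\le C''\left(2^{1-d}\,0.345^d\right)^n.$$
This tends to zero for $d=0.395$.

\medskip
\noindent{\it\underline{Lower bound}}. Let $d=0.325$ and $|v|=|a|+|b|$. We claim that
$$|v_0|^{-d}+|v_1|^{-d}\le3.995\,|v|^{-d}.$$
Fix $m_1,m_2$. On the curve $|v|=1$, the left side is convex between consecutive zeros of $a$, $b$ and $c$. If $a=0$ or $b=0$, it is at most $0.3068^{-d}+0.058^{-d}<3.995$. If $c=0$, then $|a|,|b|\ge0.475$, and it is at most $0.118^{-d}+0.13^{-d}<3.95$. This proves the claim.

Give each piece of level $n$ the mass $2^{-n}$. Two points whose codes first differ at place $n+1$ have the form $\phi_w(p)$, $\phi_w(p')$, where $|w|=n$, $p\in K$ and $p'\in JK$. By the claim, such pairs contribute at most $C(3.995/4)^n$ to the $d$-energy of this measure. So the energy is finite, and $\dim_H(\cC)\ge d$.
\end{proof}

\section{Some concluding remarks}

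The optimal order of rigidity is now expressed through a single eigenvalue, but our upper bound $r_*<4$ is far from the numerical value. This is because we have used only the first trace of the operator. A rigorous enclosure of the eigenvalue near $-0.1166$ would at once give an upper bound close to $1.27$.

Two questions remain open. We do not decide the smoothness at the endpoint $r=r(\sigma)$, where Jordan blocks of $L$ could produce logarithmic corrections. Also, the Main Theorem shows that $h$ is $C^r$ for every $r$ exactly when $\sigma(F,\tilde F)=0$. We do not know whether this forces $F$ and $\tilde F$ to be analytically conjugate near their stable sets.

\end{document}
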